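\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator*{\E}{\mathbb E}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\title{Tight Bounds on the Size of Nash Equilibrium Certificates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A certificate proves that a strategy profile is an approximate Nash equilibrium by exhibiting only part of the game tree. Consider zero-sum games with $N$ leaves, payoffs in $[0,1]$, alternating moves, no chance, uniform depth, and constant branching factor. Zhang and Sandholm showed that an $\eps$-certificate of such a game may need size $\Omega(N^{1-O(\eps)})$, and that size $O(D^2\sqrt N\log(N)/\eps^2)$ suffices, where $D\le\sqrt N$ measures how much the players observe. We show that the worst-case size is $\Theta(N)$ for every fixed Nash gap $\eps<1$, and at least $(1-2\eps)^2N$ for binary games and $\eps\le1/2$. We also determine the dependence on $D$. For every fixed $\eps<1/2$, the worst case is $\Theta(D\sqrt N\log(2\sqrt N/D))$. For larger $\eps$, the logarithm is iterated once more each time $\eps$ passes one of the points $1/2,2/3,3/4,\dots$, and our upper and lower bounds match everywhere between these points.
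\end{abstract}

\section{Introduction}

In a game of perfect information, a proof of optimality can be much smaller than the game: alpha-beta search with the best move ordering inspects $O(\sqrt N)$ of the $N$ leaves~\cite{KM75}. Zhang and Sandholm~\cite{ZS20} extended such proofs to imperfect information. Their \emph{certificates} consist of a top portion of the game tree, bounds on the payoffs below it, and a strategy profile that is nearly optimal however the rest is filled in. Their algorithms for black-box games~\cite{ZS20,ZS21} work by growing a certificate, so the size of the smallest one limits what those algorithms can achieve.

For trees as regular as those in the analysis of alpha-beta search, they proved two bounds. Repeated matching pennies has no $\eps$-certificate smaller than $\Omega(N^{1-O(\eps)})$~\cite[Theorem~4.5]{ZS20}. If every pure strategy is supported on at most $D$ terminal sequences, then size $O(D^2\sqrt N\log(N)/\eps^2)$ is enough~\cite[Corollary~4.3]{ZS20}. We know of no later improvement to either bound. Together they leave open whether a fixed error always buys a polynomial saving, and what happens when $N^{1/4}\le D\le N^{1/2}$.

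Related work mostly concerns the sparsity of strategies. Matrix games have approximate equilibria of logarithmic support~\cite{Alt94,LY94,LMM03}, and this is optimal~\cite{Alt94,KY99}. In repeated zero-sum games, near-optimal play requires entropy linear in the number of rounds~\cite{NO00,BF11,HNU16}. The lower bound of~\cite{ZS20} is also an entropy argument, and losing an $O(\eps)$ fraction of the entropy costs a factor $N^{O(\eps)}$. Moreover, a certificate can be smaller than the support of its strategies suggests, since it may reveal a different part of that support against each opposing play. This effect turns out to determine the answer for large $\eps$.

We show that in the worst case a fixed error saves only a constant factor, even when the certificate is barely better than the trivial one. This is the extreme case of Theorem~\ref{thm:main}, which gives matching upper and lower bounds in terms of $N$ and $D$. The lower bounds replace repetition by hashing: one player secretly chooses a hash function, sees part of the hash of the other's moves, and guesses another part. The upper bounds mix samples of different sizes and reveal each larger sample only where the smaller ones fail. We also show that the factor $1/\eps^2$ is necessary, that a single game is hard for all $\eps<1$ at once, and that some games force a certificate to contain almost every leaf.

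\section{Preliminaries}

A \emph{regular game} is a two-player extensive-form game with perfect recall and no chance nodes, played on the complete $b$-ary tree of depth $2T$, where $b\ge2$. In each of $T$ \emph{rounds}, P1 and then P2 picks an action from $\{0,\dots,b-1\}$. At a leaf $z$, P1 receives $u(z)\in[0,1]$ and P2 receives $1-u(z)$, so the game is zero-sum up to a shift. The game is \emph{win-loss} if $u$ takes values in $\{0,1\}$. We write $N=b^{2T}$ and $n=\sqrt N=b^T$. These are the assumptions of~\cite[Question~4.4]{ZS20}.

A \emph{terminal sequence} of a player is the list of her information sets and actions along a path to a leaf. Let $S(\tau)$ be the set of her terminal sequences that are consistent with her pure strategy $\tau$. A game has \emph{information at most $D$} if $|S(\tau)|\le D$ for every pure strategy of either player. Every regular game has information at most $n$. A player who observes nothing about the opponent always has $|S(\tau)|=1$.

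The following definitions are from~\cite{ZS20}. A \emph{trunk} $\tilde G$ is obtained by collapsing some internal nodes into leaves and restricting the information sets to the nodes that remain. Each leaf $h$ of $\tilde G$ carries bounds with $\alpha(h)\le u(z)\le\beta(h)$ for all leaves $z$ of the game at or below $h$. The internal nodes of $\tilde G$ are called \emph{expanded}. The \emph{size} $|\tilde G|$ is its number of leaves, which is within a factor of two of its number of nodes. No depth contains more than $|\tilde G|$ nodes of the trunk.

We extend $\alpha$ and $\beta$ to the leaves of the game by giving each the bounds of the trunk leaf above it. The \emph{pessimistic payoffs} of the players are $\alpha_1=\alpha$ and $\alpha_2=1-\beta$. The \emph{guarantee} of a strategy $\sigma_i$ is $g_i=\min_{\sigma_{-i}}\alpha_i(\sigma_i,\sigma_{-i})$.

\begin{definition}[{\cite[Definition~6.2]{ZS20}}]\label{def:cert}
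An \emph{$\eps$-certificate} is a trunk together with a strategy profile whose \emph{Nash gap} $1-g_1-g_2$ is at most $\eps$.
\end{definition}

The root alone is a $1$-certificate, so the range of interest is $\eps<1$. Section~\ref{s:perplayer} treats the other definition in~\cite{ZS20}, which bounds each player's gap separately. Our lower bounds allow arbitrary valid $\alpha$ and $\beta$, including the tightest ones. They use only two facts:
\begin{itemize}
\item[(F1)] A pessimistic payoff never exceeds the true payoff.
\item[(F2)] If a node $h$ of the game is not expanded and a player receives $0$ at some leaf below $h$, then her pessimistic payoff is at most $0$ at every leaf below $h$.
\end{itemize}

Let $L(x)=\log_2(1+x)$, and let $L_j$ be its $j$-fold iterate, with $L_0(x)=x$. We have $1\le L_j(x)\le x$ for $x\ge1$. By concavity, $L_j(cx)\le cL_j(x)$ for $c\ge1$ and $x\ge0$. Subscripts on $O$, $\Omega$ and $\Theta$ list the parameters on which the constants depend.

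\section{How large must a certificate be?}

For $1\le D\le\sqrt N$, let $C_b(N,D,\eps)$ be the least number such that every regular game with branching factor $b$, $N$ leaves, and information at most $D$ has an $\eps$-certificate of at most that size. All proofs are in the appendix.

\begin{theorem}[Worst-case certificate size]\label{thm:main}
Let $j\ge1$ be an integer, and let $1-\frac1j<\eps<1-\frac1{j+1}$. Then, for all $N$ and all $1\le D\le\sqrt N$,
\[
C_b(N,D,\eps)=\Theta_{b,\eps}\Big(D\sqrt N\cdot L_j\big(\sqrt N/D\big)\Big).
\]
The lower bound is attained by win-loss games in which P1 observes nothing.
\end{theorem}

The theorem is the combination of Propositions~\ref{prop:upper} and~\ref{prop:lower} below. Since $C_b$ is nonincreasing in $\eps$, it has the following consequence, which needs no exceptional values of $\eps$.

\begin{corollary}\label{cor:linear}
For every fixed $\eps\in[0,1)$, we have $C_b(N,\sqrt N,\eps)=\Theta_{b,\eps}(N)$. For every fixed $\eps\in(0,1)$, we have $C_b(N,D,\eps)=o(N)$ if and only if $D=o(\sqrt N)$.
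\end{corollary}

\subsection{Low information gives small certificates, via layered sampling}

\begin{proposition}\label{prop:upper}
For every integer $j\ge1$ and every $\gamma\in(0,1]$,
\[
C_b\Big(N,D,1-\frac1j+\gamma\Big)=O_b\bigg(\frac{D\sqrt N}{\gamma^2}\Big(L_j\big(\sqrt N/D\big)+j\Big)\bigg).
\]
\end{proposition}

The case $j=1$ already replaces the $D^2$ of~\cite{ZS20} by $D$. That case needs no new idea: it is the sampling argument of~\cite{Alt94,LY94}, combined with a count of pure strategies like that of Farina, Lee, Luo and Kroer~\cite[Proposition~5.1]{FLLK22}.

For $j\ge2$, a player draws $j$ batches of pure strategies from an optimal strategy and gives each batch weight $1/j$. A batch of about $D\lambda$ strategies performs well against all but a $2^{-\Omega(\lambda)}$ fraction of the opponent's terminal sequences. The next batch has to be revealed only against those sequences, so it can be exponentially larger at no greater cost. Each sequence is handled by one batch, so the player certifies about a $1/j$ share of her value. A similar trade-off with an iterated logarithm is known for sparse set disjointness~\cite{ST13}.

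\subsection{Guessing games show that layered sampling is optimal}

The following game is built on multiplicative universal hashing, in the sense of Carter and Wegman~\cite{CW79}.

\begin{definition}[Guessing game]\label{def:guess}
Let $d$, $\ell$ and $Q=2^q\ge2$ be powers of two. Put $M=d\ell Q$ and $p=\lceil\log_bM\rceil$, and assume $p+(\ell+1)q\le T$. Identify the additive group of the field $\F_M$ with $\F_2^{\log_2d}\times\F_2^{\log_2\ell}\times\F_2^q$. One player is the \emph{hider} and the other is the \emph{guesser}.
\begin{enumerate}
\item[(1)] Through fixed surjections, the hider's first $p$ moves name a \emph{secret} $\omega\in\F_M$, and the guesser's first $p$ moves name a \emph{seed} $r\in\F_M\setminus\{0\}$. Write $r\omega=(v,s,x)$. We call $v$ the \emph{view}, $s$ the \emph{slot}, and $x$ the \emph{label} of $\omega$, and we number the slots $1,\dots,\ell$.
\item[(2)] After round $p$, the guesser is told $v$. Neither player observes anything else about the other's moves.
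\item[(3)] The guesser's last $(\ell+1)q$ moves, read modulo $2$, name $y_1,\dots,y_\ell,y_0\in\F_2^q$, in that order. She wins if $y_s+y_0=x$. Otherwise the hider wins.
\end{enumerate}
\end{definition}

All other moves are irrelevant to the payoff. The game is regular and win-loss, and it has information at most $d$. The guesser sees only one of $d$ views, but by submitting a guess for every slot she acts as if she saw one of $d\ell$. The final shift $y_0$ keeps the outcome undecided until the last $q$ rounds. Since $b^p<bM\le d\,b^{1+q\ell+q}$, the assumption on $T$ holds whenever
\begin{equation}\label{eq:fit}
d\,b^{5q\ell}\le b^T.
\end{equation}

If the secret is uniform, then for each seed the label is uniform and independent of $(v,s)$. Hence \emph{the guesser's guarantee is at most $1/Q$ in every trunk}, and almost all of the work falls on the hider. For a distribution $\nu$ of the secret and $t\ge0$, define the set of heavy secrets
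\[
H(t)=\{\omega: td\,\nu(\omega)>1\}.
\]
It grows with $t$ and satisfies $|H(t)|\le td$.

\begin{lemma}\label{lem:key}
Suppose the hider has guarantee $a$ in a trunk of size $\kappa dn$, using a strategy whose secret has distribution $\nu$. Then, for all $t\ge0$, all $t'>0$, and all integers $c\ge1$,
\[
a\le\frac t\ell+\frac tc+\nu\big(H(t')\setminus H(t)\big)+\frac{2b^{1+q(c+1)}\kappa}{t'}.
\]
\end{lemma}

Informally, the guesser can defeat the secrets in $H(t)$ by fixing $O(t)$ of her moves and playing the others at random. A small trunk then has no room for secrets much lighter than $2^{-O(t)}/d$. So the hider needs mass about $a$ between these two scales, and this holds for every $t$ up to a small multiple of $\ell$. Only about $1/a$ disjoint ranges can each carry that much mass, which gives the following bound.

\begin{proposition}\label{prop:lower}
Let $j\ge1$ be an integer, and let $0\le\eps<1-\frac1{j+1}$. Then
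\[
C_b(N,D,\eps)=\Omega_{b,\eps,j}\Big(D\sqrt N\cdot L_j\big(\sqrt N/D\big)\Big).
\]
\end{proposition}

\subsection{The factor \texorpdfstring{$1/\eps^2$}{1/eps squared} is necessary}

Replacing the label by a four-wise independent sign, as in the sketches of~\cite{AMS99,CCF04}, makes the bound tight in all three parameters when $\eps$ is not too small.

\begin{theorem}\label{thm:eps}
For all $N$, $D$ and $\eps$ with $(D/\sqrt N)^{1/20}\le\eps\le1/3$,
\[
C_b(N,D,\eps)=\Theta_b\bigg(\frac{D\sqrt N}{\eps^2}\,L\big(\sqrt N/D\big)\bigg).
\]
\end{theorem}

\section{Games with unrestricted information}

We now place no restriction on $D$, and look at the constant in the bound $\Theta(N)$.

\subsection{A certificate may need almost the whole tree}

Consider the following game with $b=2$. The moves of P1 name a bit $s$ and a vector $w\in\F_2^{T-1}$. The first $T-1$ moves of P2 name a vector $r\in\F_2^{T-1}$. Before her last move, P2 is told $w+sr$, and nothing else is observed. She wins if her last move equals $s$, and loses otherwise.

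\begin{theorem}\label{thm:pair}
For every $\eps\in[0,1/2]$, every $\eps$-certificate of this game has size at least $(1-2\eps)^2N$.
\end{theorem}

This game has the same tree as the counterexample of~\cite{ZS20}, with different information sets and payoffs. It replaces their bound $\Omega(N^{1-O(\eps)})$ by $(1-O(\eps))N$.

\subsection{One game is hard at every accuracy}

The games used for Proposition~\ref{prop:lower} depend on $\eps$, because the guesser certifies $1/Q$ cheaply. A war of attrition over who hides removes this dependence.

\begin{theorem}\label{thm:single}
For all $b$ and $T$, there is one regular win-loss game in which, for every $\eps\in[0,1)$, every $\eps$-certificate has size $\Omega_b\big((1-\eps)^{12\log_2b}N\big)$.
\end{theorem}

A polynomial loss in $1-\eps$ cannot be avoided.

\begin{proposition}\label{prop:trivial}
For every $\eps\in[0,1)$, every regular game has an $\eps$-certificate of size $O_b\big((1-\eps)N+\sqrt N\big)$.
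\end{proposition}

\subsection{The per-player gap has a threshold at one half}\label{s:perplayer}

Call a trunk and a profile $\sigma$ a \emph{per-player} $\eps$-certificate if, for each player, her best optimistic payoff against $\sigma_{-i}$ exceeds $\alpha_i(\sigma)$ by at most $\eps$~\cite[Definition~3.2]{ZS20}. Every $\eps$-certificate is a per-player $\eps$-certificate, and every per-player $\eps$-certificate is a $2\eps$-certificate~\cite[Propositions~6.3 and~6.4]{ZS20}. So our upper bounds carry over unchanged, and our lower bounds carry over with $2\eps$ in place of $\eps$. The resulting range for the linear bound is the largest possible.

\begin{corollary}\label{cor:threshold}
Over regular games, the worst-case size of a per-player $\eps$-certificate is $\Theta_{b,\eps}(N)$ for $\eps<1/2$, and $O_b(\log N)$ for $\eps\ge1/2$.
\end{corollary}

\section{Conclusions and future research}

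Regularity of the tree gives no sublinear certificates at any nontrivial accuracy. What governs the worst case is the information $D$, which enters linearly up to a logarithmic factor. Three questions are not settled here.
\begin{enumerate}
\item[(1)] At $\eps=1-1/j$ with $j\ge2$, our bounds place $C_b(N,D,\eps)/(D\sqrt N)$ between constant multiples of $L_j(\sqrt N/D)$ and $L_{j-1}(\sqrt N/D)$. These agree when $D=\Theta(\sqrt N)$. What is the order for smaller $D$?
\item[(2)] For fixed $\eps$ and large $N$, what fraction of the tree is needed in the worst case? For $b=2$ it is at least $(1-2\eps)^2$ when $\eps\le1/2$, and it is $(1-\eps)^{\Theta(1)}$ as $\eps\to1$. We do not determine the exponent.
\item[(3)] What is the worst case when all actions become public at the end of each round?
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{AMS99} N.~Alon, Y.~Matias, and M.~Szegedy. The space complexity of approximating the frequency moments. \emph{Journal of Computer and System Sciences}, 58(1), 1999.
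\bibitem{Alt94} I.~Alth\"ofer. On sparse approximations to randomized strategies and convex combinations. \emph{Linear Algebra and its Applications}, 199, 1994.
\bibitem{BF11} M.~Budinich and L.~Fortnow. Repeated matching pennies with limited randomness. In \emph{EC}, 2011. arXiv:1102.1096.
\bibitem{CW79} J.~L. Carter and M.~N. Wegman. Universal classes of hash functions. \emph{Journal of Computer and System Sciences}, 18(2), 1979.
\bibitem{CCF04} M.~Charikar, K.~Chen, and M.~Farach-Colton. Finding frequent items in data streams. \emph{Theoretical Computer Science}, 312(1), 2004.
\bibitem{FLLK22} G.~Farina, C.-W. Lee, H.~Luo, and C.~Kroer. Kernelized multiplicative weights for 0/1-polyhedral games: Bridging the gap between learning in extensive-form and normal-form games. In \emph{ICML}, 2022. arXiv:2202.00237.
\bibitem{HNU16} P.~Hub\'a\v{c}ek, M.~Naor, and J.~Ullman. When can limited randomness be used in repeated games? \emph{Theory of Computing Systems}, 59, 2016. arXiv:1507.01191.
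\bibitem{KY99} P.~Klein and N.~E. Young. On the number of iterations for Dantzig--Wolfe optimization and packing-covering approximation algorithms. In \emph{IPCO}, 1999. arXiv:cs/0205046.
\bibitem{KM75} D.~E. Knuth and R.~W. Moore. An analysis of alpha-beta pruning. \emph{Artificial Intelligence}, 6(4), 1975.
\bibitem{LMM03} R.~J. Lipton, E.~Markakis, and A.~Mehta. Playing large games using simple strategies. In \emph{EC}, 2003.
\bibitem{LY94} R.~J. Lipton and N.~E. Young. Simple strategies for large zero-sum games with applications to complexity theory. In \emph{STOC}, 1994.
\bibitem{NO00} A.~Neyman and D.~Okada. Repeated games with bounded entropy. \emph{Games and Economic Behavior}, 30(2), 2000.
\bibitem{ST13} M.~Sa\u{g}lam and G.~Tardos. On the communication complexity of sparse set disjointness and exists-equal problems. In \emph{FOCS}, 2013.
\bibitem{ZS20} B.~H. Zhang and T.~Sandholm. Small Nash equilibrium certificates in very large games. In \emph{NeurIPS}, 2020. arXiv:2006.16387.
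\bibitem{ZS21} B.~H. Zhang and T.~Sandholm. Finding and certifying (near-)optimal strategies in black-box extensive-form games. In \emph{AAAI}, 2021. arXiv:2009.07384.
\end{thebibliography}

\appendix
\section{Proofs}

By Kuhn's theorem, we may use mixed and behavior strategies interchangeably. A strategy in the game restricts to a strategy in a trunk, and a strategy in a trunk can be extended to the game. Neither operation changes expected pessimistic payoffs. Throughout, $K=n/D$. The trunks we construct carry exact payoffs at leaves of the game and, unless stated otherwise, the bounds $[0,1]$ at collapsed nodes.

\subsection{Proposition~\ref{prop:upper}}

Fix a player. Let $V$ be her value and $\sigma$ an optimal mixed strategy. Put $\eta=\gamma/6$. We construct a trunk of the claimed size in which she guarantees $(V-3\eta)/j$. Further expansion cannot lower this guarantee. The two players' values sum to $1$, so the union of their two trunks has gap at most $1-(1-6\eta)/j\le1-1/j+\gamma$, as required.

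\paragraph{Counting the opponent's strategies.}
The set $S(\tau)$ of an opposing pure strategy $\tau$ is determined by choosing, for $t=1,\dots,T$ in turn, an action at each information set of the opponent's $t$th move that is consistent with his earlier choices. There are at most $b^t$ such information sets. There are also at most $D$, since they extend to distinct members of $S(\tau)$. We have
\[
\sum_{t=1}^T\min(b^t,D)\le2D+D\big(T-\lfloor\log_bD\rfloor\big)\le D(3+\log_bK),
\]
so there are at most $(b^3K)^D$ distinct sets $S(\tau)$.

\paragraph{The construction.}
Let $s$ be a terminal sequence of the opponent and $\pi$ a pure strategy of our player. At most one leaf is consistent with $\pi$ and has sequence $s$. Let $f_s(\pi)$ be our player's payoff at that leaf, or $0$ if there is none. Put $m_s=\E_{\pi\sim\sigma}f_s(\pi)$. Her payoff under $(\pi,\tau)$ is $\sum_{s\in S(\tau)}f_s(\pi)$, so
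\[
V\le\sum_{s\in S(\tau)}m_s\le1.
\]

For $i=1,\dots,j$, put $\lambda_i=L_{j+1-i}(K)\ge1$ and $k_i=\lceil2bD\lambda_i/\eta^2\rceil$. Note that $\lambda_{i+1}<2^{\lambda_i}$. Batch $i$ consists of $k_i$ samples from $\sigma$, and all samples are independent. Let $\hat m_s^i$ be the average of $f_s$ over batch $i$. For $i<j$, say that batch $i$ \emph{serves} $s$ if
\[
\hat m_s^i\ge m_s-\eta(m_s+1/D).
\]
This always holds if $m_s=0$. Otherwise, the Chernoff bound for the lower tail and the inequality $(m_s+1/D)^2\ge4m_s/D$ show that it fails with probability at most
\[
\exp\bigg(-\frac{k_i\eta^2(m_s+1/D)^2}{2m_s}\bigg)\le\exp(-2k_i\eta^2/D)\le4^{-\lambda_i}.
\]
Assign $s$ to the first batch $i<j$ that serves it, or to batch $j$ if there is none. Call this batch $i(s)$.

Our player picks a batch uniformly, and then a member of that batch uniformly. For each member $\pi$ of batch $i$, \emph{keep} the leaves consistent with $\pi$ whose opposing sequence $s$ has $i(s)=i$. The trunk expands exactly the proper ancestors of the kept leaves.

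\paragraph{The guarantee.}
Condition on the first $j-1$ batches, which fixes the set $R=\{s:i(s)=j\}$. For each $\tau$, the variable $\sum_{s\in S(\tau)\cap R}f_s(\pi)$ lies in $[0,1]$. By Hoeffding's inequality and a union bound, we have
\[
\sum_{s\in S(\tau)\cap R}\hat m_s^j\ge\sum_{s\in S(\tau)\cap R}m_s-\eta\qquad\text{for all }\tau,
\]
except with probability at most $(b^3K)^D e^{-4bD\lambda_j}$. Since $\lambda_j\ge\max(1,\ln K)$, this probability is at most $e^{-(4b-3\ln b-1)}<1/4$. Outside this event, the pessimistic payoff against any $\tau$ is at least
\[
\frac1j\sum_{s\in S(\tau)}\hat m_s^{i(s)}\ge\frac1j\bigg(\sum_{s\in S(\tau)}m_s-\eta\sum_{s\in S(\tau)}\Big(m_s+\frac1D\Big)-\eta\bigg)\ge\frac{V-3\eta}j.
\]

\paragraph{The size.}
Put $\rho_1=1$, and $\rho_i=4^{-\lambda_{i-1}}$ for $i\ge2$. Condition on a member $\pi$ of batch $i$. Each leaf consistent with $\pi$ is kept for $\pi$ with probability at most $\rho_i$. Indeed, for $i\ge2$, keeping it requires a failure of batch $i-1$, which is independent of $\pi$.

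At most $2nb^{-t}$ nodes consistent with $\pi$ have exactly $t$ opposing moves remaining. Each has $b^t$ leaves consistent with $\pi$ at or below it. So the expected number of nodes expanded on account of $\pi$ is at most
\[
\sum_{t\ge0}2nb^{-t}\min(1,b^t\rho_i)\le2n\sqrt{\rho_i}\sum_{t\ge0}b^{-t/2}\le7n\sqrt{\rho_i}.
\]
For $i\ge2$, we have $k_i\sqrt{\rho_i}=k_i2^{-\lambda_{i-1}}=O_b(D/\eta^2)$. The expected size of the trunk is therefore $O_b\big(Dn(\lambda_1+j)/\eta^2\big)$. With probability at least $1/2$, the size is at most twice its expectation. Hence some outcome satisfies both the size bound and the guarantee. \qed

\subsection{Lemma~\ref{lem:key}}

The guesser draws $r$ uniformly from $\F_M\setminus\{0\}$, and names it by a fixed string of moves. For $\omega\ne\omega'$, the element $r(\omega-\omega')$ is uniform among the nonzero elements. Hence
\begin{equation}\label{eq:hash}
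\Pr[\omega,\omega'\text{ have the same view}]\le\frac1d,\qquad
\Pr[\omega,\omega'\text{ have the same view and slot}]\le\frac1{d\ell}.
\end{equation}
On seeing $v$, she lists the members of $H(t)$ that have view $v$. If there are at most $c$ of them, then for each one that is alone in its slot $s$ among those listed, she sets $y_s$ to its label. She sets $y_0=0$. All her other moves are uniform and independent. We bound the hider's pessimistic payoff against this strategy according to where his secret $\omega$ lies.

\emph{Secrets in $H(t)$.} The guesser wins unless another member of $H(t)$ has the same view and slot as $\omega$, or at least $c$ other members have the same view. By~\eqref{eq:hash} and Markov's inequality, these events have probabilities at most $t/\ell$ and $t/c$. By (F1), these secrets contribute at most $t/\ell+t/c$.

\emph{Secrets in $H(t')\setminus H(t)$.} These contribute at most $\nu(H(t')\setminus H(t))$.

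\emph{All other secrets.} These satisfy $\nu(\omega)\le1/(t'd)$. Let $h$ be the node reached after round $T-q$. The guesser has yet to choose $y_0$, so the hider loses at some leaf below $h$. By (F2), his pessimistic payoff is at most $0$ unless $h$ is in the trunk.

Fix such a node $h$, with secret $\omega$. The hider observes nothing, so he makes his moves along the path to $h$ with probability at most $\nu(\omega)$. The guesser makes $T-q$ moves along this path. Of these, $p$ name the seed, at most $cq$ are fixed guesses, and the rest are uniform. Since $M-1\ge M/2>b^{p-1}/2$, she makes them with probability at most
\[
\frac1{M-1}\,b^{-(T-q-p-cq)}\le\frac{2b^{1+q(c+1)}}n.
\]
The trunk has at most $\kappa dn$ nodes at this depth. So these secrets contribute at most $2b^{1+q(c+1)}\kappa/t'$. \qed

\subsection{Proposition~\ref{prop:lower}}

Put $\gamma=\frac15\big(1-\eps-\frac1{j+1}\big)\in(0,1)$, and let $Q=2^q$ be the least power of two with $Q\ge1/\gamma$. Constants in this proof depend on $b$, $\eps$ and $j$.

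\paragraph{Choosing the game.}
If $n<b^{5q}$, the claimed bound is a constant and there is nothing to prove. Otherwise, let $d$ be the largest power of two with $d\le\min(D,nb^{-5q})$. Let $\ell$ be the largest power of two that satisfies~\eqref{eq:fit}. Then $d\ge Db^{-5q}/2$, and $b^{10q\ell}>n/d\ge K$. Thus $d=\Omega(D)$ and $\ell=\Omega(L(K))$. Take the guessing game with these parameters, with P1 as the hider.

Consider an $\eps$-certificate of size $\kappa dn$. The guesser guarantees at most $1/Q\le\gamma$, so the hider's guarantee satisfies
\[
a\ge1-\eps-\gamma=\frac1{j+1}+4\gamma.
\]

\paragraph{Disjoint ranges of weights.}
Define
\[
t_0=0,\qquad c_i=1+\lfloor t_i/\gamma\rfloor,\qquad t_{i+1}=2b^{1+q(c_i+1)}\kappa/\gamma.
\]
The map from $t_i$ to $t_{i+1}$ is nondecreasing and $t_1>t_0$, so the sequence is nondecreasing. We claim that $t_j>\gamma\ell$. Suppose not. For each $i=0,\dots,j$, apply Lemma~\ref{lem:key} with $(t,t',c)=(t_i,t_{i+1},c_i)$. Its three error terms are each at most $\gamma$, so
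\[
\nu\big(H(t_{i+1})\setminus H(t_i)\big)\ge a-3\gamma>\frac1{j+1}.
\]
These $j+1$ sets are disjoint, which is a contradiction.

\paragraph{Solving the recursion.}
Put $A=2b^{1+2q}/\gamma$. Then $A\ge2$, $t_1=A\kappa$, and $t_{i+1}\le t_1b^{qt_i/\gamma}\le t_12^{At_i}$. For $i\ge1$, it follows that
\[
L(t_{i+1})\le L(t_1)+At_i\le2t_1+At_i\le2At_i.
\]
Hence $L_i(t_{i+1})\le L_{i-1}(2At_i)\le2A\,L_{i-1}(t_i)$. By induction and the claim,
\[
(2A)^{j-1}A\kappa\ge L_{j-1}(t_j)\ge L_{j-1}(\gamma\ell)\ge\gamma L_{j-1}(\ell)=\Omega(L_j(K)).
\]
The certificate therefore has size $\kappa dn=\Omega(Dn\,L_j(K))$. \qed

\subsection{Theorem~\ref{thm:eps}}

The upper bound is Proposition~\ref{prop:upper} with $j=1$ and $\gamma=\eps$. If $\eps>1/200$, or if $K$ is below a constant depending on $b$, then $\eps=\Omega_b(1)$. In that case the lower bound follows from Proposition~\ref{prop:lower} at accuracy $1/3$. So assume that $\eps\le1/200$ and that $K$ is large. Let $m$ be the power of two with $\eps^{-2}\le m<2\eps^{-2}$.

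\begin{lemma}\label{lem:signs}
There is a nonempty multiset $\mathcal X$ of at most $m^4$ functions $\chi:\F_m\to\F_2$ such that
\begin{enumerate}
\item[(1)] $\big|\sum_x(-1)^{\chi(x)}\big|\le4\sqrt m$ for every $\chi\in\mathcal X$, and
\item[(2)] $\E_{\chi\in\mathcal X}\big|\sum_xw_x(-1)^{\chi(x)}\big|\ge\|w\|_2/4$ for every $w\in\mathbb R^{\F_m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi(x)$ be the first bit of $P(x)$, where $P$ is a uniformly random polynomial of degree at most $3$ over $\F_m$. These bits are uniform and four-wise independent. So $Y=\sum_xw_x(-1)^{\chi(x)}$ satisfies $\E Y^2=\|w\|_2^2$ and $\E Y^4\le3\|w\|_2^4$. H\"older's inequality gives $\E|Y|\ge\|w\|_2/\sqrt3$.

Discard the polynomials that violate (1). By Chebyshev's inequality, they have probability at most $1/16$. By Cauchy--Schwarz, they contribute at most $\|w\|_2/4$ to $\E|Y|$. Since $1/\sqrt3-1/4>1/4$, the remaining ones satisfy (2).
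\end{proof}

\paragraph{The game.}
We modify the guessing game, with P1 as the hider. Take $M=d\ell m$, so that labels lie in $\F_m$. After round $p$, the guesser's next $\lceil4\log_bm\rceil$ moves name a function $\chi\in\mathcal X$ through a fixed surjection. Her last $\ell+1$ moves name bits $y_1,\dots,y_\ell,y_0$. She wins if $y_s+y_0=\chi(x)$.

These moves fit into $T$ rounds if $b^3d\ell m^5b^\ell\le n$. Let $d$ be the largest power of two with $d\le D$. Since $m^5<32\eps^{-10}\le32\sqrt K$, it suffices that $32b^3\ell b^\ell\le\sqrt K$. We can therefore take $\ell$ to be a power of two with $\ell=\Omega_b(L(K))$.

Against a uniform secret, property (1) limits the guesser to $1/2+2/\sqrt m\le1/2+2\eps$. So in an $\eps$-certificate $\tilde G$, the hider has guarantee $a\ge1/2-3\eps$. Let $\nu$ be the distribution of his secret.

\paragraph{Heavy secrets have little mass.}
Given $r$, call the set of secrets with a common view and slot a \emph{cell}. The secrets in a cell $B$ have distinct labels. Let $\nu_B$ be the vector of their probabilities.

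Suppose the guesser draws $r$ and $\chi$ uniformly, and guesses the more likely value of $\chi(x)$ in each cell. By property (2), she wins with probability at least $\frac12+\frac18\E_r\sum_B\|\nu_B\|_2$. By (F1), it follows that $\E_r\sum_B\|\nu_B\|_2\le24\eps$.

Put $t=\ell/(200\eps)^2\ge\ell$ and $H=H(t)$. For $\omega\in H$, let $n_r(\omega)$ be the number of members of $H$ in the cell of $\omega$. By~\eqref{eq:hash}, $\E_rn_r(\omega)\le1+t/\ell\le2t/\ell$. Cauchy--Schwarz in each cell, followed by Jensen's inequality, gives
\[
24\eps\ge\E_r\sum_{\omega\in H}\frac{\nu(\omega)}{\sqrt{n_r(\omega)}}\ge\frac{\nu(H)}{\sqrt{2t/\ell}}=\frac{200\eps}{\sqrt2}\,\nu(H).
\]
Thus $\nu(H)<1/5$.

\paragraph{Light secrets need many nodes.}
Now let the guesser make every move uniformly at random. A node after round $T-1$ whose secret is outside $H$ is reached with probability at most $b/(tdn)$. By (F2), it contributes nothing unless it is in the trunk. Therefore $a\le1/5+b|\tilde G|/(tdn)$. Since $a\ge0.485$, we obtain
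\[
|\tilde G|\ge\frac{tdn}{4b}=\Omega_b\big(Dn\,L(K)/\eps^2\big).\tag*{\qed}
\]

\subsection{Theorem~\ref{thm:pair}}

If P1 plays uniformly, then $s$ is uniform and independent of what P2 knows. So P2 guarantees at most $1/2$, and P1 has guarantee $a\ge1/2-\eps\ge0$. Let $\mu_s(w)$ be the probability that P1 names $(s,w)$.

Each information set for the last move of P2 has two nodes. In one, P1 has named $(0,w)$. In the other, he has named $(1,w')$, where $w'=w+r$. These information sets correspond bijectively to the pairs $(w,w')$. Let $E$ be the set of pairs for which both nodes are expanded. Then $|\tilde G|\ge4|E|$.

Let P2 draw $r$ uniformly. At a pair in $E$, she guesses the more likely node. At a pair outside $E$, she fixes a node that is not expanded and guesses the other one. By (F1) and (F2), pairs outside $E$ contribute nothing to the pessimistic payoff of P1. Using $\min(x,y)\le\sqrt{xy}$ and then Cauchy--Schwarz,
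\begin{align*}
a&\le2^{1-T}\sum_{(w,w')\in E}\sqrt{\mu_0(w)\mu_1(w')}
\le2^{1-T}\sqrt{|E|}\,\sqrt{\|\mu_0\|_1\|\mu_1\|_1}\\
&\le2^{-T}\sqrt{|E|}\le\frac12\sqrt{|\tilde G|/N}.
\end{align*}
Hence $|\tilde G|\ge4a^2N\ge(1-2\eps)^2N$. \qed

\subsection{Theorem~\ref{thm:single}}

Moves are public up to the end of the first round in which someone plays a nonzero action. Suppose this is round $k\le T/6$. The player who first played a nonzero action becomes the hider of a guessing game on the remaining $T-k$ rounds. Its parameters are $\ell=1$, $q=k$, and $d$ the largest power of two with $d\le b^{T-6k}$. Condition~\eqref{eq:fit} holds with $T-k$ in place of $T$. If there is no such round $k\le T/6$, then P1 wins.

Put $\delta=1-\eps$ and $k_0=\lceil\log_2(4/\delta)\rceil$. Since $b^{k_0}<b^3\delta^{-\log_2b}$, it suffices to show that every $\eps$-certificate has size at least $Nb^{-12k_0}/8$. This is trivial if $T<6k_0$, so assume $T\ge6k_0$.

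Some player $X$ has guarantee at least $\delta/2$. Let the opponent play $0$ before round $k_0$ and $1$ in round $k_0$. Play then enters either a subgame in which $X$ hides, with $k\le k_0$, or one in which $X$ guesses, with $k=k_0$. These subgames share no information sets, so the opponent can minimize separately in each. Hence $X$ guarantees at least $\delta/2$ in one of them, with respect to the induced trunk. As the guesser, $X$ guarantees at most $2^{-k_0}\le\delta/4$. So $X$ has guarantee $a\ge\delta/2$ as the hider of a subgame with $k\le k_0$.

Write the size of the induced trunk as $\kappa d\,b^{T-k}$. Lemma~\ref{lem:key} with $t=t'=a/4$ and $c=1$ gives $a\le a/2+8b^{1+2k}\kappa/a$, that is, $\kappa\ge a^2/(16b^{1+2k})$. Since $d\ge b^{T-6k}/2$ and $\delta^2\ge16b^{-2k_0}$, the size is at least
\[
\frac{a^2N}{32\,b^{1+9k}}\ge\frac{\delta^2N}{128\,b^{1+9k_0}}\ge\frac N{8\,b^{12k_0}}.\tag*{\qed}
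\]

\subsection{Proposition~\ref{prop:trivial}}

Let $k$ be the largest integer in $[0,T]$ with $b^{-k}\ge1-\eps$. For each node $h$ after round $T-k$, treat the subtree below $h$ as a game of perfect information. Let $v(h)$ be its value, and fix a pure optimal strategy for each player in it. Expand the first $T-k$ rounds completely. Below each $h$, expand the $O(b^k)$ internal nodes that are consistent with at least one of the two fixed strategies. The trunk has size $O_b(Nb^{-k})=O_b((1-\eps)N+\sqrt N)$.

Let $V$ be the value of the game truncated after round $T-k$, with its original information sets and payoffs $v$. Each player plays optimally in the truncated game, and then moves uniformly at random. From any $h$, and against any pure strategy of P2, the moves of P1 agree with his fixed strategy with probability $b^{-k}$. In that event his pessimistic payoff is at least $v(h)$. So $g_1\ge b^{-k}V$, and symmetrically $g_2\ge b^{-k}(1-V)$. The gap is at most $1-b^{-k}\le\eps$. \qed

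\subsection{Corollary~\ref{cor:threshold}}

For $\eps<1/2$, apply Theorem~\ref{thm:single} with $2\eps$ in place of $\eps$.

For $\eps\ge1/2$, choose leaves with the least and greatest payoffs, $u_{\min}$ and $u_{\max}$. Independently, let each player ignore all observations and play her string of actions from the second leaf with probability $\theta$, and her string from the first leaf otherwise. By continuity, some $\theta\in[0,1]$ gives expected payoff $(u_{\min}+u_{\max})/2$. Expand the at most four paths that can occur, and use the bounds $[u_{\min},u_{\max}]$ at collapsed nodes. This trunk has size $O_b(\log N)$, and it evaluates the profile exactly. No deviation gains more than $(u_{\max}-u_{\min})/2\le1/2$, even optimistically. \qed

\end{document}
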